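\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsthm, amssymb, enumerate, hyperref}

\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\PGO}{\mathrm{PGO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\Nm}{\mathrm{N}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\Ok}{\mathcal{O}_k}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\kk}{k^{\times}/k^{\times 2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
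\newtheorem{main}{Theorem}

\title[Finite sets of Salem numbers]{Finite sets of Salem numbers and short geodesics of incommensurable arithmetic hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the finite sets of Salem numbers whose logarithms are geodesic lengths in one commensurability class of arithmetic hyperbolic $n$-manifolds of simplest type over a given field $k$. Every such set occurs in infinitely many classes, except precisely when $k=\Q$ and either $n=2$ or $n+1$ is a power of $2$. We also determine the pairs $(k,n)$ for which every such manifold shares arbitrarily long initial segments of its complex length spectrum, with multiplicities, with infinitely many pairwise incommensurable ones. For a single Salem number $\lambda$, we obtain, in every allowable dimension and over every allowable field, infinitely many pairwise incommensurable manifolds of systole $\log\lambda$.
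\end{abstract}

\maketitle

\section{Introduction}

An algebraic integer $\lambda>1$ is a \emph{Salem number} if it is conjugate to $\lambda^{-1}$ and its other conjugates, if there are any, lie on the unit circle. Emery, Ratcliffe, and Tschantz \cite{ERT} showed that, up to a factor of $2$, the logarithms of these numbers are the lengths of closed geodesics in arithmetic hyperbolic orbifolds of simplest type. \emph{All arithmetic lattices and manifolds in this article are of simplest type.} We say that a commensurability class \emph{realizes} $\lambda$ if one of its lattices has a loxodromic element of translation length $\log\lambda$, and that it realizes a set of Salem numbers if it realizes each of them. Chu and Murillo proved the following.

\begin{theorem}\cite[Theorem 1]{CM}\label{thm:CM}
If $\lambda$ is a Salem number, $k\subseteq\Q(\lambda+\lambda^{-1})$ is a subfield, and $n\geq\max(2,\deg_k(\lambda)-1)$, then $\lambda$ is realized by infinitely many commensurability classes of arithmetic lattices in $\Isom(\H^n)$ defined over $k$.
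\end{theorem}

So one length says little about the commensurability class. At the other extreme, the set of all lengths determines the class when $n\not\equiv1\bmod 4$ \cite{Reid,CHLR,PrR,Gar}. Our first theorem settles the intermediate case of finitely many lengths. Call the pair $(k,n)$ \emph{exceptional} if
\[ k=\Q\quad\text{and}\quad n\in\{2\}\cup\{3,7,15,\dots,2^j-1,\dots\}. \]

\begin{main}\label{main:classes}
Let $k\subset\R$ be a totally real number field and let $n\geq2$. Let $\cS$ be a nonempty finite set of Salem numbers, and write $f_\lambda$ for the minimal polynomial of $\lambda$ over $k$.
\begin{enumerate}[(i)]
\item Some commensurability class of arithmetic lattices in $\Isom(\H^n)$ defined over $k$ realizes $\cS$ if and only if
 \begin{enumerate}[(a)]
 \item $k\subseteq\Q(\lambda+\lambda^{-1})$ and $\deg f_\lambda\leq n+1$ for all $\lambda\in\cS$, and
 \item the class of $f_\lambda(1)f_\lambda(-1)$ in $\kk$ is the same for all $\lambda\in\cS$ with $\deg f_\lambda=n+1$.
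 \end{enumerate}
\item Suppose that (a) and (b) hold. If $(k,n)$ is not exceptional, or if $|\cS|=1$, then infinitely many such classes realize $\cS$.
\item If $(k,n)$ is exceptional, then every such class realizes a finite set of Salem numbers which is realized by only finitely many classes of arithmetic lattices in $\Isom(\H^n)$, over all fields. The class of $\SO(n,1)_\Z$ realizes a finite set which no other such class realizes.
\end{enumerate}
\end{main}

In Theorem \ref{main:classes}, different lengths may occur in different lattices of a class. One would like them to occur in a single manifold, and to be its shortest lengths. The \emph{complex length} of a closed geodesic is its length together with its holonomy, that is, the conjugacy class in $\Isom(\H^n)$ of the corresponding loxodromic element. Two hyperbolic $n$-manifolds \emph{agree up to $R$} if there is a bijection between their primitive unoriented closed geodesics of length at most $R$ which preserves complex length.

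Call an arithmetic manifold $M=\H^n/\Gamma$ defined over $k$ \emph{flexible} if, for every $R$, infinitely many pairwise incommensurable arithmetic manifolds defined over $k$ agree with $M$ up to $R$. Call $M$ and $\Gamma$ \emph{neat} if no element of $\Gamma<\Or^+(n,1)$ has a root of unity other than $1$ as an eigenvalue. Every $M$ has a neat finite cover.

\begin{main}\label{main:manifolds}
Consider the arithmetic hyperbolic $n$-manifolds defined over $k$.
\begin{enumerate}[(i)]
\item If $k\neq\Q$, or if $n\geq4$ and $n\not\equiv3\bmod4$, then all of them are flexible.
\item If $k=\Q$, $n\equiv3\bmod4$, and $n+1$ is not a power of $2$, then all the neat ones are flexible, but some others are not.
\item In the remaining case, when $(k,n)$ is exceptional, none of them is flexible.
\end{enumerate}
\end{main}

The failure in (iii) is detected by lengths alone. The examples in (ii) use holonomy, and we do not know whether neatness is needed there if holonomy is ignored. To pass from lattices to manifolds, we show that the bottom of the length spectrum of a finite cover can be prescribed at will.

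\begin{main}\label{main:covers}
Let $\Gamma<\Isom(\H^n)$ be an arithmetic lattice and let $\gamma_1,\dots,\gamma_r\in\Gamma$ be loxodromic elements, not necessarily distinct or primitive, of translation length at most $R$. Then $\Gamma$ has a torsion-free subgroup $\Gamma'$ of finite index such that $\H^n/\Gamma'$ has exactly $r$ primitive closed geodesics of length at most $R$, and these are represented by $\Gamma$-conjugates of $\gamma_1,\dots,\gamma_r$.
\end{main}

Already for one Salem number this strengthens Theorem \ref{thm:CM}.

\begin{corollary}\label{cor:systole}
For $\lambda$, $k$, and $n$ as in Theorem \ref{thm:CM}, there are infinitely many pairwise incommensurable orientable arithmetic hyperbolic $n$-manifolds defined over $k$ whose systole equals $\log\lambda$ and is attained by a unique closed geodesic.
\end{corollary}

Douba and Huang \cite{DH} constructed, for each nonquadratic $\lambda$ and each $n$, an arithmetic $n$-manifold of systole $\log\lambda$ defined over $\Q(\lambda+\lambda^{-1})$. For $n=2,3$, Heck and Linowitz \cite{HL} found infinite incommensurable families with a common systole. Finite sets of lengths were studied in these two dimensions by means of quaternion algebras in \cite{Lin,LMPT}. In particular, Linowitz \cite{Lin} found sets which occur in only finitely many classes of surfaces. The case $n=2$ of Theorem \ref{main:classes}(iii) is essentially his construction, and its extension to $n=3$ is pointed out in \cite{LMPT}. Futer and Millichap \cite{FM} constructed pairs of incommensurable nonarithmetic $3$-manifolds whose length spectra share a long initial segment.

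The idea of the proofs is to twist the quadratic form by a Galois cocycle with values in the centralizer of each given element, with all the twists governed by a single torus. This puts the twisted elements in one lattice, and so avoids the selectivity phenomenon of \cite{CF}. Twisting by cocycles in maximal tori is also used by Prasad and Rapinchuk \cite{PrR}. The twist requires primes with a suitable Frobenius element, and usually a complex conjugation will do. When $k=\Q$ and $n\equiv3\bmod4$ we use a product of many complex conjugations, built from an odd prime factor of $n+1$. This is where the powers of $2$ come from.

Section \ref{s:prelim} collects the results that we quote. Section \ref{s:twist} contains the twisting construction, and Section \ref{s:covers} the proof of Theorem \ref{main:covers}. Theorem \ref{main:classes}(i) is proved in Section \ref{s:criteria}. The remaining positive statements are proved in Section \ref{s:infinite}, and the negative ones in Section \ref{s:finite}.

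\section{Preliminaries}\label{s:prelim}

\subsection{Quadratic forms over number fields}\label{ss:forms}
Quadratic spaces are nondegenerate, and $\mathbf h=\langle1,-1\rangle$ is the hyperbolic plane. For a space $V$ over a number field $k$ and a place $\nu$, put $V_\nu=V\otimes k_\nu$. We write $s(V)$ for the Hasse invariant and $\equiv$ for equality modulo squares. If $\dim V=2m$, the \emph{discriminant} of $V$ is $\delta=(-1)^m\det V$.

At a finite place, $V_\nu$ is the sum of $\mathbf h^j$, where $j$ is the Witt index, and an anisotropic space of dimension at most $4$. Let $\Ram(V)$ be the finite set of finite places at which the anisotropic part has dimension $3$ or $4$. If $\dim V$ is even, the anisotropic part has dimension $0$ or $4$ exactly when $\delta$ is a square in $k_\nu$.

We use the following facts from \cite[\S\S63, 66, 72]{OM}. At a finite place, a space is determined by its dimension, determinant, and Hasse invariant. Both values of the Hasse invariant occur if the dimension is at least $3$, or if it is $2$ and $-\det$ is not a square. A space over $k$ is determined by its completions. Local spaces of the same dimension, whose determinants come from one element of $k^\times$, are the completions of a space over $k$ if and only if the number of nontrivial Hasse invariants is finite and even.

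\subsection{Arithmetic lattices}
Let $k\subset\R$ be totally real, and let $\nu_0$ be the given real place. A space $V$ of dimension $n+1\geq3$ over $k$ is \emph{admissible} if it has signature $(n,1)$ at $\nu_0$ and is positive definite at the other real places. We identify $\Isom(\H^n)$ with the subgroup $\Or^+(V_{\nu_0})$ preserving each sheet of the hyperboloid. The stabilizer of an $\Ok$-lattice $L\subset V$ is a lattice in $\Isom(\H^n)$. The lattices commensurable with it up to conjugation form the \emph{class of $V$}. They are the arithmetic lattices of simplest type \emph{defined over $k$}.

A similitude $g$ of $V$ with multiplier $\mu$ gives an isometry $\pm g/\sqrt\mu$ of $\H^n$. In this way $\PGO(V)_k$ is identified with the commensurator of the stabilizer of $L$ (see \cite{Bor,ERT}). Let $\Af$ be the ring of finite adeles of $k$. For each compact open subgroup $U=\prod U_\nu$ of $\PGO(V)_{\Af}$, the group $\PGO(V)_k\cap U$ is a lattice in the class of $V$. Every lattice in the class has a conjugate inside such a group, and we always work with this conjugate. If $\gamma$ is a loxodromic element of it, with translation length $\ell(\gamma)$, then $\gamma^2\in\Or(V)_k$ has integral characteristic polynomial, and its simple eigenvalue $e^{2\ell(\gamma)}$ is a Salem number \cite{ERT}.

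In our notation, Maclachlan's parametrization reads as follows.

\begin{theorem}\cite[Theorems 7.2 and 7.4]{Mac}\label{thm:Mac}
Admissible spaces $V$ over $k$ and $V'$ over $k'$ of dimension $n+1$ have the same class if and only if $k=k'$, $\Ram(V)=\Ram(V')$, and, for odd $n$, their discriminants agree modulo squares.
\end{theorem}

We also need the separability theorem of Bergeron, Haglund, and Wise.

\begin{theorem}\cite{BHW}\label{thm:BHW}
Every geometrically finite subgroup of an arithmetic lattice of simplest type is an intersection of subgroups of finite index.
\end{theorem}

\subsection{Galois cohomology}
The first statement below follows from Tate--Nakayama duality. The second combines the Hasse principle and strong approximation for spin groups.

\begin{theorem}\cite[\S6.3 and Theorems 6.6, 7.12]{PlR}\label{thm:coh}
\begin{enumerate}[(i)]
\item For a torus $T$ over $k$, the map $H^1(k,T)\to\bigoplus_\nu H^1(k_\nu,T)$, where $\nu$ runs over all places, has finite cokernel.
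\item Let $V$ be admissible and let $Y$ be a torsor under $\Spin(V)$ which has a point at every real place. Then $Y(k)$ is nonempty and dense in $Y(\Af)$.
\end{enumerate}
\end{theorem}

\section{Realizing several isometries in one lattice}\label{s:twist}

Let $\Gamma$ be a lattice in the class of $V$, and let $\gamma\in\Gamma$ be a loxodromic element represented by a similitude $g$. A $k$-torus is \emph{adapted} to $\gamma$ if it is a maximal torus of the centralizer of $g$ in $\SO(V)$. Over $\bar k$, the identity component of this centralizer is a product of general linear groups, one for each pair of eigenvalues $\alpha\neq\alpha^{-1}$ of $\gamma$, and of the special orthogonal groups of the eigenspaces for $\pm1$.

Hence the weight spaces of an adapted torus for the nonzero weights are isotropic lines, each preserved by $g$. They come in \emph{pairs} with opposite weights. The pairs span mutually orthogonal nondegenerate planes $W$, the sum of these planes has codimension at most $2$, and the torus is the product of the groups $\SO(W)$. The Galois group of $k$ permutes the lines.

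\begin{definition}
An element $\sigma\in\Gal(\bar k/k)$ \emph{flips} an adapted torus if it interchanges the two lines of some pair.
\end{definition}

\begin{proposition}\label{prop:twist}
Let $\gamma_1,\dots,\gamma_r\in\Gamma$ be loxodromic, with adapted tori $T_1,\dots,T_r$. Suppose that some $\sigma\in\Gal(\bar k/k)$ flips every $T_i$ and, if $n$ is odd, fixes $\sqrt\delta$. Then there are infinitely many pairwise incommensurable arithmetic lattices defined over $k$, each of which contains an $\Isom(\H^n)$-conjugate of every $\gamma_i$.
\end{proposition}

\begin{proof}
Fix similitudes $g_i$ representing the $\gamma_i$, an $\Ok$-lattice $L\subset V$, and a compact open subgroup $U=\prod U_\nu$ containing $\Gamma$. The preimage $\tilde T_i$ of $T_i$ in $\Spin(V)$ is a torus, since the kernel $\mu_2$ lies in the connected group $\Spin(W)$. Let
\[ T=(\tilde T_1\times\dots\times\tilde T_r)/\mu_2, \]
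with $\mu_2$ embedded diagonally. There is an exact sequence
\begin{equation}\label{eq:T}
1\to\mu_2^r/\mu_2\to T\to T_1\times\dots\times T_r\to1.
\end{equation}

\emph{Step 1: local classes.}
Let $W_i$ be the plane spanned by a pair of lines of $T_i$ which $\sigma$ interchanges. By the Chebotarev density theorem there are infinitely many finite places $\nu$, with embeddings $\bar k\subset\bar k_\nu$, such that every $W_i$ is defined and anisotropic over $k_\nu$ and, for odd $n$, $\delta$ is a square in $k_\nu$. The $g_i^{\pm1}$ and the orthogonal projections onto the $W_i$ are finitely many matrices over $\bar k$. So, after discarding finitely many $\nu$, we may assume that they all preserve $L_\nu$, that $L_\nu$ is unimodular, and that $\nu\nmid2$.

Let $\pi$ be a uniformizer at such a place. The group $H^1(k_\nu,\SO(W_i))$ is $k_\nu^\times$ modulo norms from the unramified quadratic extension. Let $\eta_i\in H^1(k_\nu,T_i)$ be the image of the class of $\pi$. Twisting $(V_\nu,g_i)$ by $\eta_i$ multiplies the form on $W_i$ by $\pi$, and changes neither the form on $W_i^\perp$ nor the linear map $g_i$. In the twisted space, $g_i$ therefore preserves the quadratic lattice
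\[ L_{i,\nu}=\langle\pi\rangle\otimes(L_\nu\cap W_i)\ \perp\ (L_\nu\cap W_i^\perp). \]
Unimodular lattices at $\nu\nmid 2$ are classified by rank and determinant, and $-\det W_i$ is a nonsquare unit. So the isometry class of $L_{i,\nu}$ does not depend on $i$. The $\eta_i$ thus have the same image in $H^1(k_\nu,\SO(V))$, and hence the same coboundary in $H^2(k_\nu,\mu_2)$. By \eqref{eq:T}, $(\eta_1,\dots,\eta_r)$ lifts to a class $\xi_\nu\in H^1(k_\nu,T)$.

We record two more properties. First, the anisotropic part of $W_i^\perp$ has dimension $1$ for even $n$. It has dimension $2$ for odd $n$, since $V_\nu$ is then hyperbolic. By Springer's theorem, the anisotropic part of the twisted space has dimension $3$ or $4$, whereas $\nu\notin\Ram(V)$. Second, the spinor norm maps $\SO(L_{i,\nu})$ onto $k_\nu^\times/k_\nu^{\times2}$. Indeed, $L_{i,\nu}$ is preserved by reflections in vectors of the first summand of norm $\pi u$, for every unit $u$, and by the reflection in a vector of unit norm in the second summand.

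\emph{Step 2: global twists.}
By Theorem \ref{thm:coh}(i), infinitely many of the $\xi_\nu$ have the same image in the finite cokernel. Let $\cA$ be a set of such places whose cardinality is the order of the cokernel. There are infinitely many choices of $\cA$. For each one, there is a cocycle $\xi$ with values in $T$ whose class is $\xi_\nu$ at $\nu\in\cA$ and is trivial at all other places, including the real ones.

Lift $\xi$ to a continuous cochain $(\tilde\xi_1,\dots,\tilde\xi_r)$ with values in $\prod\tilde T_i$, and let $\xi_i$ be the resulting cocycle in $T_i$. Then
\[ V_i=\{x\in V\otimes\bar k \mid \xi_i(\tau)\tau(x)=x\text{ for all }\tau\in\Gal(\bar k/k)\} \]
is a quadratic space over $k$ of which $g_i$ is a similitude. For $\nu\notin\cA$, write $\xi(\tau)=t_\nu\tau(t_\nu)^{-1}$ on the decomposition group, with $t_\nu\in T(\bar k_\nu)$, and lift $t_\nu$ to $(t_{1,\nu},\dots,t_{r,\nu})\in\prod\tilde T_i(\bar k_\nu)$. By Lang's theorem we can take these elements integral for almost all $\nu$. Each $t_{i,\nu}$ induces an isometry $V_\nu\to V_{i,\nu}$ commuting with $g_i$. Hence $V_1$ is admissible and
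\[ \Ram(V_1)=\Ram(V)\sqcup\cA. \]
By Theorem \ref{thm:Mac}, different sets $\cA$ give different classes.

For finite $\nu\notin\cA$, let $U_{i,\nu}=t_{i,\nu}U_\nu t_{i,\nu}^{-1}$. For $\nu\in\cA$, identify $(V_{i,\nu},g_i)$ with the twisted pair of Step 1, and let $U_{i,\nu}$ be the image of the group of similitudes preserving $L_{i,\nu}$. Then $U_i=\prod U_{i,\nu}$ is a compact open subgroup of $\PGO(V_i)_{\Af}$ which contains $g_i$.

\emph{Step 3: one lattice.}
Let $Y_i$ be the $k$-form of the variety $\Spin(V)$ given by the Galois action
\[ \tau*y=\tilde\xi_1(\tau)\,\tau(y)\,\tilde\xi_i(\tau)^{-1}. \]
This is an action because, by the definition of $T$, the cochains $\tilde\xi_1$ and $\tilde\xi_i$ have the same coboundary, with values in the central subgroup $\mu_2$. The variety $Y_i$ is a torsor under $\Spin(V_1)$, and its points induce isometries $V_i\to V_1$. For $\nu\notin\cA$ it has the $k_\nu$-point $y_\nu=t_{1,\nu}t_{i,\nu}^{-1}$. For finite $\nu$ this point conjugates $U_{i,\nu}$ to $U_{1,\nu}$, and it is integral for almost all $\nu$. By Theorem \ref{thm:coh}(ii), $Y_i(k)\neq\emptyset$.

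Let $\nu\in\cA$ and $y\in Y_i(k_\nu)$. Some $u\in\Or(V_{1,\nu})$ takes $yL_{i,\nu}$ to the isometric lattice $L_{1,\nu}$. By Step 1 we can multiply $u$ by an element of $\Or(L_{1,\nu})$ so that its determinant and spinor norm become trivial. Then $u$ lifts to the spin group, and we obtain $y_\nu\in Y_i(k_\nu)$ with $y_\nu L_{i,\nu}=L_{1,\nu}$.

Thus the open set $\{y\in Y_i(\Af)\mid yU_iy^{-1}=U_1\}$ is nonempty. By Theorem \ref{thm:coh}(ii) it contains some $y_i\in Y_i(k)$. All the elements $y_ig_iy_i^{-1}$ lie in the lattice $\PGO(V_1)_k\cap U_1$. The real isometry $y_it_{i,\nu_0}\colon V_{\nu_0}\to V_{1,\nu_0}$ conjugates $g_i$ to $y_ig_iy_i^{-1}$, which completes the proof.
\end{proof}

\section{Realizing geodesics in finite covers}\label{s:covers}

In this section we prove Theorem \ref{main:covers}. We use separability to embed hypersurfaces, as in \cite{Scott}, and disjoint hypersurfaces to map onto a free group, as in \cite{Lub}.

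Call an element of $\Gamma$ \emph{short} if it is nontrivial of finite order, or loxodromic of translation length at most $R$. There are finitely many conjugacy classes of short elements. By residual finiteness we can fix a normal subgroup $\Delta\lhd\Gamma$ of finite index with no short elements, such that $Q=\Gamma/\Delta$ satisfies
\begin{equation}\label{eq:Q}
|Q|-1>R/\ell(\gamma_i)\quad\text{for all }i.
\end{equation}
Write $A_i$ for the axis of $\gamma_i$.

\begin{lemma}\label{lem:comb}
After replacing the $\gamma_i$ by $\Gamma$-conjugates, we can find pairwise disjoint closed half-spaces $B_i\supset A_i$, hyperplanes $P_i\subset B_i$ crossing $A_i$ transversally, and subgroups $\Lambda_i<\Delta$ with the following properties.
\begin{enumerate}[(i)]
\item The family $\Gamma P_i$ is locally finite. The group $\Lambda_i$ preserves $P_i$ and each of its sides, and $P_i/\Lambda_i$ has finite volume and is compact if $n=2$.
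\item The group $\Phi$ generated by all the $\gamma_i$ and $\Lambda_i$ is geometrically finite. Each of its short elements is $\Phi$-conjugate to a power of some $\gamma_i$.
\item There is a convex set $\Omega$ which contains the complement of $\bigcup B_i$, a fundamental domain for each $\Lambda_i$ in $P_i$, and a fundamental segment for each $\gamma_i$ in $A_i$, such that $xP_j\cap\Omega=\emptyset$ for all $j$ and all $x\in\Phi\smallsetminus\Lambda_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
A hyperplane $v^\perp$ with $v\in V$ has locally finite $\Gamma$-orbit, and for $n\geq3$ its stabilizer acts on it with finite covolume. For $n=2$ we require $v^\perp$ to be anisotropic at an auxiliary finite place, so that the stabilizer is cocompact. By weak approximation these hyperplanes are dense.

Choose such a $P_i$ crossing $A_i$ almost orthogonally, at a point $o_i$. The Dirichlet polyhedron $D_i$ of $\langle\gamma_i\rangle$ centered at $o_i$ is a slab bounded by two hyperplanes orthogonal to $A_i$. Let $C_i=\H^n\smallsetminus D_i$. If the angle is close enough to $\pi/2$, then $P_i$ and $C_i$ have disjoint closures in $\H^n\cup\partial\H^n$. The orthogonal projection of $C_i\cup A_i$ to $P_i$ then lies in a ball about $o_i$, of radius $t$ say.

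By residual finiteness, the stabilizer of $P_i$ in $\Delta$ has a side-preserving subgroup $\Lambda_i$ of finite index whose nontrivial elements move $o_i$ by more than $2(t+R+1)$. Its Dirichlet polyhedron $D_i'$ centered at $o_i$ is the preimage, under the projection, of a Dirichlet polyhedron of a lattice in $P_i$. In particular it is finite-sided. The projection does not increase distances, so $C_i'=\H^n\smallsetminus D_i'$ is at distance more than $R$ from $C_i\cup A_i$.

The closure of $Z_i=C_i\cup C_i'\cup P_i\cup A_i$ misses a nonempty open subset of $\partial\H^n$, which lies just inside the slab. Pairs of fixed points of loxodromic elements of $\Gamma$ are dense. So we can choose, for each $i$, a loxodromic element with repelling point in this open set, in such a way that the $r$ attracting points are distinct. After conjugating by high powers of these elements, the $Z_i$ lie in half-spaces $B_i$ which are pairwise more than $R$ apart.

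Now the $2r$ sets $C_i,C_i'$ are pairwise more than $R$ apart. By Klein's combination theorem \cite[Chapter VII]{Mas}, $\Phi$ is the free product of the $2r$ groups $\langle\gamma_i\rangle,\Lambda_i$, and $\Omega=\bigcap(D_i\cap D_i')$ is a fundamental polyhedron, with the side pairings of the factors. It is finite-sided, so $\Phi$ is geometrically finite. The group $\Phi$ is also torsion-free. A closed geodesic in $\H^n/\Phi$ which meets sides belonging to two different factors is longer than $R$. So a short element is conjugate into a factor, and this factor cannot be $\Lambda_i<\Delta$. This proves (ii).

Finally, $P_j$ lies in the interior of the polyhedron of every factor other than $\Lambda_j$. By ping-pong, a nonempty reduced word whose last letter is not in $\Lambda_j$ moves $P_j$ out of the polyhedron of its first letter. This gives the last assertion of (iii), and the others hold by construction.
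\end{proof}

Fix a base point $o\notin\bigcup B_i$, and join it by a geodesic segment $\alpha_i$ to a point of $(A_i\cap\Omega)\smallsetminus P_i$. By convexity, $\alpha_i$ lies in $\Omega$ and misses $B_j$ for $j\neq i$.

\begin{lemma}\label{lem:sep}
There is a subgroup $\Gamma_1<\Gamma$ of finite index containing $\Phi$ such that an element $x\in\Gamma_1$ lies in $\Phi$ whenever
\begin{enumerate}[(i)]
\item $xP_j$ meets $P_i\cup A_i\cup\alpha_i$ for some $i,j$, or
\item $x$ is short and loxodromic, and its axis meets some $P_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the complement of a $\Gamma$-invariant family of disjoint open horoballs at the cusps, if there are any. Choose the horoballs so small that $X$ contains the $\alpha_i$, the axes of all short loxodromic elements, and, if $n=2$, the $P_i$. Then $\Lambda_i$ acts cocompactly on $P_i\cap X$. So there is a compact set $Z$ such that $\Phi Z$ contains all the $P_i\cap X$, $A_i$, and $\alpha_i$. Only finitely many $x\in\Gamma$ satisfy $d(xZ,Z)\leq R$. By Theorem \ref{thm:BHW} we can choose $\Gamma_1\supset\Phi$ omitting those which are not in $\Phi$. Thus $x\in\Gamma_1$ lies in $\Phi$ as soon as it moves a point of $\Phi Z$ to within distance $R$ of a point of $\Phi Z$.

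In case (ii), apply this to a point where the axis meets $P_i$. In case (i), the intersection contains a point $z\in X$. This is clear except for $xP_j\cap P_i$ with $n\geq3$, and that set contains a complete geodesic, which cannot lie in a horoball. Then $z$ and $x^{-1}z$ both lie in $\Phi Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:covers}]
By Lemmas \ref{lem:comb}(iii) and \ref{lem:sep}(i), the $\Gamma_1$-translates of $P_1,\dots,P_r$ are pairwise disjoint and form $r$ orbits, and the stabilizer of $P_i$ is $\Lambda_i$. Moreover, the only translates meeting $A_i$ are the $\gamma_i^tP_i$, and the only one which can meet $\alpha_i$ is $P_i$.

Coorient these hyperplanes invariantly, and label those in $\Gamma_1P_i$ by a letter $b_i$. Reading the signed labels crossed by a path from $o$ to $xo$ defines a homomorphism $\rho$ from $\Gamma_1$ to the free group $F(b_1,\dots,b_r)$. It kills $\Lambda_i$, which preserves a complementary region of the hyperplanes. The path which follows $\alpha_i$, then $A_i$, then $\gamma_i\alpha_i$ backwards shows that $\rho(\gamma_i)=b_i$, for a suitable choice of coorientation. Define $\theta\colon F(b_1,\dots,b_r)\to Q$ by $\theta(b_i)=\gamma_i\Delta$, and put
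\[ \Gamma_2=\{x\in\Gamma_1\mid\theta\rho(x)=x\Delta\}. \]
This subgroup has finite index and contains $\Phi$. A short element $h\in\Gamma_2$ satisfies $\theta\rho(h)\neq1$. In particular $\rho(h)\neq1$, so $\Gamma_2$ is torsion-free.

Now relabel the hyperplanes in $\Gamma_2P_i$ by a new letter $a_i$, and keep the other labels. This gives a homomorphism $\phi\colon\Gamma_2\to F(a_1,\dots,a_r,b_1,\dots,b_r)$ with $\phi(\gamma_i)=a_i$, from which $\rho$ is recovered by $a_i\mapsto b_i$. Let $b_i$ act on the set $Q$ by left multiplication by $\theta(b_i)$, and let $a_i$ act by a cycle of length $|Q|-1$ fixing $1$. Then $\Gamma_2$ acts on $Q$ through $\phi$. Let $\Gamma'$ be the stabilizer of $1$. It contains the $\gamma_i$. Since $\phi(\gamma_i)=a_i$, they represent $r$ distinct primitive closed geodesics of $\H^n/\Gamma'$.

Let $h\in\Gamma'$ be short. Suppose that its axis meets no hyperplane labeled by an $a_i$. Then $\phi(h)$ is conjugate to a word $u$ in the $b_i$, and $\theta(u)$ is conjugate to $\theta\rho(h)\neq1$. So $h$ has no fixed point in $Q$, which is absurd. Hence the axis meets $\Gamma_2P_i$ for some $i$. By Lemmas \ref{lem:sep}(ii) and \ref{lem:comb}(ii), $h=x\gamma_j^tx^{-1}$ for some $j$, some $t$, and some $x\in\Gamma_2$. By \eqref{eq:Q} we have $0<|t|<|Q|-1$, so the only fixed point of $h$ in $Q$ is $x\cdot1$. Therefore $x\in\Gamma'$, and $h$ is conjugate in $\Gamma'$ to a power of $\gamma_j$.
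\end{proof}

\section{Necessary and sufficient criteria}\label{s:criteria}

For a Salem number $\lambda$ we use the following notation.
\begin{itemize}
\item $K=\Q(\lambda)$, $E=\Q(\lambda+\lambda^{-1})$, and $a=(\lambda-\lambda^{-1})^2$, so that $K=E(\sqrt a)$. The element $a$ is positive at exactly one real place of $E$.
\item If $k\subseteq E$, then $2d=[K:k]$ and $D=f_\lambda(1)f_\lambda(-1)=\Nm_{E/k}(-a)$.
\item A finite place of $k$ is \emph{$\lambda$-split} if every place of $E$ above it splits in $K$.
\item For $b\in E^\times$, $q_b$ is the form $\mathrm{Tr}_{K/k}(bx\bar x)$ on $K$, where $\bar\lambda=\lambda^{-1}$.
\end{itemize}
The form $q_b$ is the transfer of $\langle2b,-2ab\rangle$ from $E$ to $k$. So it has determinant $D$ modulo squares, and is hyperbolic at every $\lambda$-split place. If $b>0$ wherever $a<0$, it has signature $(2d-1,1)$ at $\nu_0$ and is positive definite at the other real places.

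The next criterion is a form of results of Bayer-Fluckiger \cite{BF} and of Chu and Murillo \cite[Theorem 2]{CM}. We include a proof of the version we need.

\begin{proposition}\label{prop:one}
For an admissible space $V$ of dimension $n+1$ over $k$, the following are equivalent.
\begin{enumerate}[(i)]
\item The class of $V$ realizes $\lambda$ by an orientation-preserving element.
\item Some lattice in the class of $V$ has a translation length in $\Q_{>0}\log\lambda$.
\item We have $k\subseteq E$ and $2d\leq n+1$, with $\det V\equiv D$ in case of equality, and $V_\nu$ has Witt index at least $d$ at every $\lambda$-split place $\nu$.
\end{enumerate}
If $2d\geq n$, the condition on the Witt index in (iii) can be replaced by the condition that no place of $\Ram(V)$ is $\lambda$-split.
\end{proposition}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). Passing to a power, we find a loxodromic $\gamma\in\SO(V)_k$ with the simple eigenvalue $\lambda^t$, for some integer $t\geq1$. An automorphism of $\bar\Q$ fixing $E$ takes $\lambda^t$ to $\lambda^{\pm t}$. It therefore cannot take $V$ to a definite space, so it fixes $k$. Thus $k\subseteq E$. Only one embedding of $K$ sends $\lambda^t$ outside the closed unit disc, so $\Q(\lambda^t)=K$. The kernel of $f_{\lambda^t}(\gamma)$ is then a nondegenerate subspace of $V$ of dimension one over $K$, on which the adjoint involution is $x\mapsto\bar x$. It is isometric to some $q_b$, and (iii) follows.

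Assume (iii), and put $e=D\det V$, which is totally positive. We claim that there is a totally positive definite space $C$ of dimension $n+1-2d$ and determinant $e$ such that $q_1\perp C\simeq V$ at all $\lambda$-split places. In dimension $0$ or $1$ there is only one candidate, and it works by (iii). In higher dimension, (iii) determines a local space $C_\nu$ at each $\lambda$-split place, and we take $\langle1,\dots,1,e\rangle$ elsewhere. The fields $K$ and $E(\sqrt{-e})$ are quadratic over $E$, so some prime of $E$ is inert in both. The place of $k$ below it is not $\lambda$-split, and $-e$ is not a square there. We may therefore change the Hasse invariant at this place to meet the parity condition of \S\ref{ss:forms}. This proves the claim.

The spaces $q_1\perp C$ and $V$ have the same determinant and signatures. They differ at an even number of finite places, none of which is $\lambda$-split. Above each of these, choose one place of $E$ which does not split in $K$. By \cite[71:19]{OM} there is $b\in E^\times$ such that the quaternion algebra $(a,b)$ over $E$ ramifies exactly at the chosen places. In particular $b>0$ wherever $a<0$. By \cite[Theorem 4.3]{BCM},
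\[ s(q_b)=s(q_1)\cdot\mathrm{Cor}_{E/k}(a,b). \]
Corestriction preserves local invariants, so $q_b\perp C\simeq V$. Multiplication by $\lambda$ on $K$, extended by the identity on $C$, preserves an $\Ok$-lattice and gives (i).

The last assertion follows from the description of anisotropic parts in \S\ref{ss:forms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:classes}(i)]
Conditions (a) and (b) are necessary by Proposition \ref{prop:one}. Assume that they hold. Choose $D_0\in k^\times$ which is negative at $\nu_0$ and at no other real place, and which lies in the square class of (b) if that condition is not vacuous. Let $V^0=\mathbf h^{\lfloor n/2\rfloor}\perp C^0$ be a space of dimension $n+1$ and determinant $D_0$, so that $\dim C^0\leq2$. It satisfies the Witt index condition of Proposition \ref{prop:one}(iii) for every $\lambda\in\cS$. Indeed, either $d\leq\lfloor n/2\rfloor$, or $2d=n+1$ and the determinant makes $C^0$ hyperbolic at the $\lambda$-split places.

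If $k=\Q$ and $n\leq3$, we can take $C^0$ positive definite. Then $V^0$ is admissible and we are done. Otherwise, for any finite place $\nu_1$, \S\ref{ss:forms} gives an admissible $V$ of determinant $D_0$ which is isometric to $V^0$ at all finite places except possibly $\nu_1$. Choose $\nu_1$ unramified in the splitting field of $\prod f_\lambda$, with Frobenius element a complex conjugation at a real place of $k$, this place being different from $\nu_0$ if $k\neq\Q$. The Frobenius element inverts some root of $f_\lambda$, so that $\nu_1$ is not $\lambda$-split, unless $k=\Q$ and $d=1$. In that case $\dim V\geq5$, so $V_{\nu_1}$ has Witt index at least $1$ anyway. By Proposition \ref{prop:one}, the class of $V$ realizes $\cS$.
\end{proof}

\section{Infinitely many commensurability classes}\label{s:infinite}

We now find the Galois element required by Proposition \ref{prop:twist}. For a finite group $G$, let $\epsilon\colon\F_2[G]\to\F_2$ be the augmentation.

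\begin{lemma}\label{lem:group}
Let $G$ be a finite group and $p$ an odd prime. There is $w\in\F_2[G]$ with $\epsilon(w)=0$ and the following property. If $X$ is a transitive $G$-set whose size is divisible by $p$, or is odd and greater than $1$, then $wx\neq0$ in $\F_2[X]$ for every $x\in X$.
\end{lemma}

\begin{proof}
Let $J$ be minimal among the left ideals of $\F_2[G]$ on which $\epsilon$ is nonzero, and choose $u_0\in J$ with $\epsilon(u_0)=1$. Let $G_p$ be a Sylow $p$-subgroup, and put $u=\big(\sum_{\tau\in G_p}\tau\big)u_0$ and $w=1+u$. Then $u\in J$ and $\epsilon(u)=1$.

Suppose that $wx=0$, that is, $x=ux$. Then $G_p$ fixes $x$, so $p\nmid|X|$. Suppose also that $|X|$ is odd. Let $\mathbf 1$ be the sum of the points of $X$, and choose $z\in\F_2[G]$ with $zx=\mathbf 1$. Then $\epsilon(zu)=1$, so $zu$ generates $J$ by minimality. Hence
\[ x=ux\in\F_2[G]zux=\F_2[G]\mathbf 1=\{0,\mathbf 1\}, \]
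and $|X|=1$.
\end{proof}

\begin{proposition}\label{prop:sigma}
Let $\Gamma$ be a lattice in the class of $V$, and let $\gamma_1,\dots,\gamma_r\in\Gamma$ be loxodromic. Tori $T_i$ and an element $\sigma$ as in Proposition \ref{prop:twist} exist in each of the following cases:
\begin{enumerate}[(i)]
\item $k\neq\Q$, or $n\geq4$ and $n\not\equiv3\bmod4$;
\item $k=\Q$, $n\equiv3\bmod4$, $n+1$ is not a power of $2$, and $\Gamma$ is neat;
\item $r=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take any adapted tori, and let $c_\nu$ be a complex conjugation at the real place $\nu$. If $\nu\neq\nu_0$, then $T_i(k_\nu)$ is compact, so $c_\nu$ interchanges the lines of every pair. The orthogonal complement of the plane spanned by the axis of $\gamma_i$ is definite, so in the same way $c_{\nu_0}$ interchanges the lines of every pair but one. For $n\geq4$ there are at least two pairs.

If $n\geq4$ and $n\not\equiv3\bmod4$, take $\sigma=c_{\nu_0}$. Otherwise $k\neq\Q$, and $n=2$ or $n\equiv3\bmod4$; take $\sigma=c_\nu$ with $\nu\neq\nu_0$. For odd $n$, $\delta$ is positive at the chosen place in both cases, so $\sigma$ fixes $\sqrt\delta$.

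For the rest of the proof we may assume that $k=\Q$, and that $n=2$ or $n\equiv3\bmod4$. In the latter case $\delta<0$. Let $f_i$ be the minimal polynomial of $\lambda_i=e^{2\ell(\gamma_i)}$, of degree $2d_i$. Its roots are simple eigenvalues of $\gamma_i^2$, and the eigenlines of two reciprocal roots form a pair for every adapted torus. So $\sigma$ flips $T_i$ if it inverts a root of $f_i$.

Let $k'\subset\mathbb{C}$ be generated by the roots of the $f_i$ and, for odd $n$, by $\sqrt\delta$. Let $G=\Gal(k'/\Q)$, and let $c\in G$ be complex conjugation. The group $G$ acts transitively on the set $X_i$ of the $d_i$ pairs of reciprocal roots of $f_i$. Put $x_i=\{\lambda_i^{\pm1}\}$. The element $\tau c\tau^{-1}$ fixes the two roots in $\tau x_i$ and inverts all the others. For $w=\sum_{\tau\in I}\tau\in\F_2[G]$ with $|I|$ even, put
\[ \sigma_w=\prod_{\tau\in I}\tau c\tau^{-1}. \]
Then $\sigma_w$ fixes $\sqrt\delta$, and it inverts the roots in $x\in X_i$ exactly when $x$ has coefficient $1$ in $wx_i$. Thus any extension of $\sigma_w$ to $\bar\Q$ flips $T_i$ if $wx_i\neq0$.

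(ii) The even number $m=(n+1)/2$ has an odd prime factor $p$, and $m-1$ is odd and greater than $1$. The element $w$ of Lemma \ref{lem:group} therefore handles every $i$ with $d_i\geq m-1$.

Suppose that $d_i\leq m-2$. The orthogonal complement $C$ of $\ker f_i(\gamma_i^2)$ in $V$ is definite, of dimension at least $4$. By Kronecker's theorem the eigenvalues of $\gamma_i$ on $C\otimes\R$ are roots of unity, so $\gamma_i$ is the identity there by neatness. Fix a nonzero $v\in C$. For almost all primes $l$, the space $v^\perp\cap C$ is isotropic over $\Q_l$, and so has a rational vector $v'$ whose norm has odd $l$-adic valuation. Let $W_i$ be the plane spanned by $v$ and $v'$, and choose an adapted torus $T_i\supset\SO(W_i)$. For large $l$, the field $\Q(\sqrt{-\det W_i})$ is ramified at $l$. We choose these primes successively, each unramified in $k'$ and in the quadratic fields already chosen. Then $\sigma_w$ has an extension $\sigma$ which is nontrivial on all these quadratic fields. It interchanges the isotropic lines of each $W_i$, so it flips every $T_i$.

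(iii) If $d_1\geq2$, take $w=1+\tau$ with $\tau x_1\neq x_1$. If $d_1=1$, take $\sigma$ nontrivial on the real quadratic field $\Q(\lambda_1)$ and, for odd $n$, trivial on the imaginary field $\Q(\sqrt\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:classes}(ii)]
By part (i), some class realizes $\cS$. A neat lattice in this class contains, for each $\lambda\in\cS$, a loxodromic element whose length is an integer multiple of $\log\lambda$. By Propositions \ref{prop:sigma} and \ref{prop:twist}, these lengths occur in lattices of infinitely many classes defined over $k$. Each of these classes realizes $\cS$, by Proposition \ref{prop:one}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:systole}]
By Theorem \ref{main:classes}(ii) and Proposition \ref{prop:one}, infinitely many classes contain an orientation-preserving lattice with an element of length $\log\lambda$. Apply Theorem \ref{main:covers} with $r=1$ to each of these lattices.
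\end{proof}

\begin{proof}[Proof of the flexibility assertions of Theorem \ref{main:manifolds}]
Let $M=\H^n/\Gamma$. We may assume that $R$ is at least the systole of $M$. Let $\gamma_1,\dots,\gamma_r$ represent the primitive closed geodesics of length at most $R$. Propositions \ref{prop:sigma} and \ref{prop:twist} give infinitely many pairwise incommensurable lattices defined over $k$ which contain conjugates of all the $\gamma_i$. By Theorem \ref{main:covers}, each has a subgroup of finite index whose quotient is a manifold agreeing with $M$ up to $R$.
\end{proof}

\section{Finitely many commensurability classes}\label{s:finite}

Every odd prime unramified in $\Q(\sqrt{t_1},\sqrt{t_2})$ splits in one of its three quadratic subfields. This is the source of Linowitz's examples \cite{Lin}. The next two lemmas provide a substitute for Salem fields whose degree is any power of $2$.

\begin{lemma}\label{lem:cosets}
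Let $m=2^s$, let $G$ be an $\F_2$-vector space of finite dimension at least $m$, and let $w\colon G\to\F_2$ be a function with sum $0$. Then $G$ has a subgroup of index $m$ such that $w$ has sum $0$ on each of its cosets.
\end{lemma}

\begin{proof}
We construct independent linear forms $u_1,\dots,u_s$ such that
\[ \sum_{g\in G}w(g)\prod_{i\in I}u_i(g)=0\quad\text{for all }I\subseteq\{1,\dots,s\}. \]
The equation for $I=\emptyset$ is the hypothesis. Given $u_1,\dots,u_j$ with $j<s$, the new conditions on $u_{j+1}$ are $2^j$ homogeneous linear equations. Their solution space has dimension at least $m-2^j\geq2^{s-1}>j$, so we can continue. The products $\prod_{i\in I}u_i$ span the functions which are constant on the cosets of $\bigcap\ker u_i$, so this subgroup is as required.
\end{proof}

\begin{lemma}\label{lem:tower}
Let $\delta$ be a negative rational number, and let $S$ be a finite set of primes $p$ with $\delta\in\Q_p^{\times2}$. For every $j\geq0$ there are a totally real field $F$ with Galois group $(\Z/2\Z)^j$ over $\Q$, in which the primes of $S$ split completely, and an element $\beta\in F$ of norm $\delta$ which is negative at exactly one real place and is a square at every place above $S$.
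\end{lemma}

\begin{proof}
For $j=0$ take $(\Q,\delta)$. Suppose that $(F,\beta)$ has been constructed for $j$. Let $B$ be an integer divisible by $8$, by the primes of $S$, and by the primes below the places where $\beta$ is not a unit. Choose a prime $l\equiv1\bmod B$ which splits completely in $F(\sqrt\beta)$, and put $F'=F(\sqrt l)$.

The Hilbert symbol $(\beta,l)$ is trivial at every place of $F$. Indeed, $l$ is a square at the real places and at those dividing $B$, $\beta$ is a square at those dividing $l$, and both are units elsewhere. By Hasse's norm theorem, $\beta=\Nm_{F'/F}(\beta')$ for some $\beta'$. The real places of $F$ and the places above $S$ split in $F'$. By weak approximation, we can multiply $\beta'$ by an element $z/\bar z$ so that it becomes close to $(\beta,1)\in F_\nu\times F_\nu$ at each of these places $\nu$. Then $(F',\beta')$ has the required properties for $j+1$.
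\end{proof}

\begin{proposition}\label{prop:rigid}
Let $(\Q,n)$ be exceptional, let $m=\lfloor(n+1)/2\rfloor$, and let $V$ be an admissible space of dimension $n+1$ over $\Q$. Let $\Pi$ be the set of all primes if $n=2$, and the set of primes $p$ with $\delta\in\Q_p^{\times2}$ otherwise. Then the class of $V$ realizes a finite set $\cS$ of Salem numbers of degree $2m$ such that
\begin{enumerate}[(i)]
\item the fields $\Q(\lambda+\lambda^{-1})$, $\lambda\in\cS$, have intersection $\Q$, and
\item every prime in $\Pi\smallsetminus\Ram(V)$ is $\lambda$-split for some $\lambda\in\cS$.
\end{enumerate}
\end{proposition}

\begin{proof}
We recall Salem's construction. Let $K$ be a quadratic extension of a totally real field $E$ in which exactly one real place splits, and embed $K$ in $\R$. By Dirichlet's theorem, $K$ has a unit $\lambda>1$ with $\Nm_{K/E}(\lambda)=1$. Its images under the nonreal embeddings have modulus $1$. So $\lambda$ is a Salem number with $\Q(\lambda)=K$ and $\Q(\lambda+\lambda^{-1})=E$. It is therefore enough to construct the fields.

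Each group $\Q_p^\times/\Q_p^{\times2}$ has order at least $4$. So there are positive rational numbers $t_1$, $t_2$, and $t_3=t_1t_2$ which are nonsquares in $\Q$ and in $\Q_p$ for all $p\in\Ram(V)$. For almost every prime $p$, one of them is a square in $\Q_p$.

If $n=2$, take the three fields $\Q(\sqrt{t_i})$. They give (ii) with finitely many exceptions. Add a real quadratic field in which the exceptions split and the primes of $\Ram(V)$ do not. The four Salem numbers are realized, by Proposition \ref{prop:one}.

Now let $n+1=2m$ with $m=2^s\geq2$, so that $\delta=\det V<0$. Let $S$ be a finite set with $\Ram(V)\subseteq S\subset\Pi$, and take $(F,\beta)$ from Lemma \ref{lem:tower} with $j=m+1$. For a subfield $E\subset F$ of degree $m$ and a positive rational number $t$, put
\[ a_{E,t}=t\,\delta\,\Nm_{F/E}(\beta),\qquad K_{E,t}=E(\sqrt{a_{E,t}}). \]
The element $a_{E,t}$ is positive at exactly one real place of $E$, so $K_{E,t}$ is generated by a Salem number $\lambda_{E,t}$. Since $m$ is even, its invariant $D$ satisfies $D\equiv\Nm_{E/\Q}(-a_{E,t})\equiv\det V$. A prime $p\in S$ is $\lambda_{E,t}$-split exactly when $t\in\Q_p^{\times2}$. By Proposition \ref{prop:one}, the class of $V$ realizes $\lambda_{E,t}$ if $t$ is a nonsquare at every prime of $\Ram(V)$.

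First take $S=\Ram(V)$, and consider all the numbers $\lambda_{E,t_i}$. They satisfy (i), since the subgroups of index $m$ generate $\Gal(F/\Q)$. Let $p\in\Pi$ be odd and unramified in $F$, and suppose that $\beta$, $t_1$, and $t_2$ are units above $p$. The decomposition group of $p$ has order at most $2$. Let $F_1$ be its fixed field, so that $G=\Gal(F_1/\Q)$ has dimension at least $m$ over $\F_2$. Fix an embedding $F_1\subset\Q_p$. For $g\in G$, let $w(g)$ be the class of $g(\Nm_{F/F_1}\beta)$ in $\Z_p^\times/\Z_p^{\times2}\cong\F_2$. The sum of $w$ is the class of $\delta$, which is $0$.

Let $E$ be the fixed field of the subgroup given by Lemma \ref{lem:cosets}. Then $p$ splits completely in $E$, and $\Nm_{F/E}(\beta)$ is a square at every place above $p$. If $t_i\in\Q_p^{\times2}$, the same is true of $a_{E,t_i}$, and so $p$ is $\lambda_{E,t_i}$-split.

This proves (ii) with finitely many exceptions. Enlarge $S$ to contain them and apply Lemma \ref{lem:tower} again. Add one more number $\lambda_{E,t}$, where $t$ is a square at the exceptions and a nonsquare at the primes of $\Ram(V)$.
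\end{proof}

\begin{proof}[Proof of Theorems \ref{main:classes}(iii) and \ref{main:manifolds}(iii)]
Let $\cS$ be the set given by Proposition \ref{prop:rigid}, and suppose that the class of an admissible space $V'$ of dimension $n+1$ over $k'$ realizes $\cS$. By Proposition \ref{prop:one}, $k'=\Q$, the discriminant of $V'$ is $\delta$ if $n$ is odd, and no prime of $\Ram(V')$ is $\lambda$-split for any $\lambda\in\cS$. Since $\Ram(V')\subset\Pi$, we obtain $\Ram(V')\subseteq\Ram(V)$. By Theorem \ref{thm:Mac} there are at most $2^{|\Ram(V)|}$ such classes.

For $V=\langle1,\dots,1,-1\rangle$ the set $\Ram(V)$ is empty. Indeed, it contains no odd prime. It does not contain $2$, because $V$ is isotropic if $n=2$, and $\delta=-1\notin\Q_2^{\times2}$ otherwise. This proves Theorem \ref{main:classes}(iii).

Any manifold $M$ in the class of $V$ has, for each $\lambda\in\cS$, a primitive closed geodesic with length in $\Q\log\lambda$. Let $R$ exceed these lengths. By Proposition \ref{prop:one}, the class of any arithmetic manifold which agrees with $M$ up to $R$ realizes $\cS$. So $M$ is not flexible.
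\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main:manifolds}(ii)]
It remains to find a manifold over $\Q$ which is not flexible when $n+1=2m$ with $m$ even. Apply Proposition \ref{prop:rigid} to $V_0=\mathbf h\perp\langle1,3\rangle$, which has discriminant $-3$ and $\Ram(V_0)=\emptyset$. After passing to powers, the resulting quartic Salem numbers $\lambda_1,\dots,\lambda_r$ are eigenvalues of loxodromic elements $h_i\in\SO(V_0)_\Z$. Let $\omega$ be a rotation of order $3$ of the rational plane $\langle1,3\rangle$. The elements
\[ \gamma_i=h_i\oplus\omega\oplus\dots\oplus\omega \]
preserve a common lattice in $V_0\perp\langle1,3\rangle^{m-2}$. By Theorem \ref{main:covers}, their complex lengths are those of primitive closed geodesics in an arithmetic $n$-manifold $M$ defined over $\Q$.

Suppose that a manifold in the class of $V'$ agrees with $M$ up to $\max\ell(\gamma_i)$. By Propositions \ref{prop:one} and \ref{prop:rigid}(i), $V'$ is defined over $\Q$. For each $i$, it has a semisimple isometry with the eigenvalues of $\gamma_i^2$. So $V'$ is the orthogonal sum of a form $q_b$ attached to $\lambda_i$ and $m-2$ planes similar to $\langle1,3\rangle$. Hence $V'$ has discriminant $-3$. If $-3\in\Q_p^{\times2}$, then $p$ is $\lambda_i$-split for some $i$, and the corresponding decomposition shows that $V'_p$ is hyperbolic. Thus $\Ram(V')=\emptyset$. By Theorem \ref{thm:Mac} only one class is possible, and $M$ is not flexible.
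\end{proof}

\end{document}
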